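\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\hilb}{\mathcal{H}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\hfrak}{\mathfrak{H}}
\newcommand{\sps}{\mathfrak{h}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma(\omega)}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title[A short proof of the rotating-wave approximation]{A short proof of the rotating-wave approximation for spin--boson models with structured fields}
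\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balmaseda, Lonigro and P\'erez-Pardo recently bounded the error of the rotating-wave approximation for spin--boson models with an arbitrary massive dispersion relation. We give a short proof of their theorem. The counter-rotating terms are the commutator of the free Hamiltonian with an explicit operator, so the error can be read off from the derivative of one scalar function and estimated by the Cauchy--Schwarz inequality and conservation of energy. The argument needs neither the interaction picture nor any regularity beyond the domain of the free Hamiltonian.

The resulting bound is explicit and holds for all square-integrable form factors and all states of finite energy. The same identity also gives an error of the order of the inverse frequency in the Hilbert space norm, and a bound for form factors that are not square-integrable.
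\end{abstract}

\maketitle

\section{Introduction}

Few quantum evolutions can be written in closed form. In practice a Hamiltonian is replaced by a more tractable one, and one then wants to know how far the two evolutions can drift apart. The \emph{rotating-wave approximation} (RWA) is a standard replacement of this kind: it deletes the terms of an interaction that oscillate quickly under the free dynamics. For a two-level system coupled to a structured boson field, its error was bounded by Balmaseda, Lonigro and P\'erez-Pardo \cite{BLP}. The purpose of this article is to prove their theorem by a shorter and more elementary argument.

The mechanism is easiest to see for bounded operators. Let $H_j=\alpha H_0+V_j$ and $U_j(t)=\e^{-\ii tH_j}$ for $j=1,2$, with $\alpha$ large. Suppose that the deleted terms form a commutator,
\begin{equation}\label{eq:homological}
 V_1-V_2=[H_0,A].
\end{equation}
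Then the terms of order $\alpha$ cancel in
\begin{equation}\label{eq:intertwine}
 H_1(\alpha-A)-(\alpha-A)H_2=AV_2-V_1A,
\end{equation}
and integrating the derivative of $\tau\mapsto U_1(t-\tau)(\alpha-A)U_2(\tau)$ gives
\begin{equation}
 \|U_2(t)-U_1(t)\|\leq\frac{\|A\|}{\alpha}\Bigl(2+|t|\bigl(\|V_1\|+\|V_2\|\bigr)\Bigr).
\end{equation}

For a boson field the operators are unbounded, and the products in \eqref{eq:intertwine} raise questions of domain. However, these products need not be formed. Each of $V_1$, $V_2$ and $A$ is controlled by the square root of the energy. If the two factors of a product are placed on opposite sides of a scalar product, conservation of energy is the only a priori estimate required.

\subsection{Results}

With the notation of Section~\ref{sec:model}, the spin--boson Hamiltonian and its RWA are
\begin{align}
 H&=\alpha H_0+\Delta K+(\sigma_++\sigma_-)\bigl(a(f)+a^\dag(f)\bigr),\label{eq:H}\\
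 H_{\rm RWA}&=\alpha H_0+\Delta K+\sigma_+a(f)+\sigma_-a^\dag(f).\label{eq:HRWA}
\end{align}
Here $H_0=\omega_0K+\dG$, the dispersion relation satisfies $\omega\geq m>0$, and $\Delta$ is a detuning. Let $U(t)$ and $U_{\rm RWA}(t)$ be their unitary groups, and write $\|\Phi\|_\pm=\|(H_0+1)^{\pm1/2}\Phi\|$ and $\|f\|_{-1}=\|\omega^{-1/2}f\|$. The RWA theorem of \cite[Theorem~3.19]{BLP} states that, if $\omega^{1/2}f\in L^2$, there are constants $\alpha_0,C>0$ such that
\begin{equation}\label{eq:BLP}
 \bigl\|[U_{\rm RWA}(t)-U(t)]\Phi\bigr\|^2\leq\frac{C\|f\|_{-1}}{\alpha(m+\omega_0)}\Bigl(\|\Phi\|_+^2+t\,\|\Phi\|_+\|(H_0+1)\Phi\|_+\Bigr)
\end{equation}
for all $\alpha>\alpha_0$, $t\geq0$ and $\Phi\in\Dom(H_0+1)^{3/2}$.

Theorem~\ref{thm:rwa} below proves this with explicit constants. It assumes only $f\in L^2$ and $\|\Phi\|_+<\infty$, and it replaces $\|(H_0+1)\Phi\|_+$ by the smaller quantity $\|\Phi\|_+$. The proof solves \eqref{eq:homological} with
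\begin{equation}\label{eq:A}
 A=\sigma_+a^\dag(g)-\sigma_-a(g),\qquad g=\frac{f}{\omega+\omega_0}.
\end{equation}
From outside it uses only the Kato--Rellich theorem and the elementary bounds on creation and annihilation operators.

Two questions left open in \cite[Section~4]{BLP} are answered along the way. The error is $O(\alpha^{-1})$ in the Hilbert space norm, rather than $O(\alpha^{-1/2})$ (Corollary~\ref{cor:rate}). Moreover, a bound of the form \eqref{eq:BLP} holds under the sole condition $\|f\|_{-1}<\infty$ (Corollary~\ref{cor:singular}).

In \cite{BLP}, the bound \eqref{eq:BLP} is deduced from an abstract estimate for time-dependent forms, \cite[Theorem~2.14]{BLP}. Our argument bypasses that estimate. Since it is the other main result of \cite{BLP}, we also prove it, in Theorem~\ref{thm:forms}.

\subsection{Context and related work}

For a single field mode, \eqref{eq:H} and \eqref{eq:HRWA} are the Rabi and Jaynes--Cummings Hamiltonians. Burgarth, Facchi, Hillier and Ligab\`o \cite{BFHL} compared their evolutions to order $\alpha^{-1}$ by carrying out the integration by parts of \cite{BFGY} in the interaction picture, on an invariant space of Schwartz functions. Their method was extended to several spins in \cite{RBL} and to higher orders in \cite{BHLR}, and an exposition of the single-mode bound is given in \cite[Appendix~B]{Lnotes}.

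The closest work is \cite{BLP}, which contains the only earlier proof of \eqref{eq:BLP} known to us. We keep two of its ideas: the error is tested against a solution of the other equation, and $\|\cdot\|_+$ is propagated by conservation of energy. We dispense with the interaction picture, the $\alpha$-dependent scales of spaces, the estimate on $[H_0,V_j]$, and the comparison of $(H_j+\alpha)^{3/2}$ with $(\alpha H_0+\alpha)^{3/2}$.

The device \eqref{eq:homological} is classical. The operator $A/\alpha$ is a first-order Schrieffer--Wolff generator \cite{SW,BDL}, and the use of such an operator to compare evolutions goes back to Kato's proof of the adiabatic theorem \cite{Kato}. Dynamical error bounds of this type for bounded operators can be found in \cite{BFNPY,GYSH}. Our contribution is the observation that, for spin--boson models, the weak form of this argument closes at the level of the energy norm.

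\subsection{Outline}

Section~\ref{sec:general} contains the abstract estimates, and Section~\ref{sec:rwa} applies them to the spin--boson model. The whole proof of \eqref{eq:BLP} is in Sections~\ref{sec:autonomous}, \ref{sec:model} and~\ref{sec:error}. It does not depend on Section~\ref{sec:forms}, which treats time-dependent forms, or on Section~\ref{sec:refinements}, which gives the two refinements. Section~\ref{sec:discussion} compares the two proofs and describes the limits of the method.

\section{State-dependent bounds}\label{sec:general}

\subsection{Generators that differ by a commutator}\label{sec:autonomous}

Let $H_0\geq0$ be self-adjoint on a Hilbert space $\hilb$, whose scalar product is antilinear in the first entry. Set $\hilb^+=\Dom H_0^{1/2}$ and $\|\Psi\|_\pm=\|(H_0+1)^{\pm1/2}\Psi\|$.

\begin{hypothesis}\label{hyp}
The operators $V_1,V_2,A$ have domain $\hilb^+$, with $V_1,V_2$ symmetric and $A$ skew-symmetric. There are constants $\nu,\gamma\geq0$ such that
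\begin{equation}\label{eq:bounds}
 \|V_j\Psi\|\leq\nu\|\Psi\|_+,\qquad\|A\Psi\|\leq\gamma\|\Psi\|_+\qquad\text{for all }\Psi\in\hilb^+,
\end{equation}
and \eqref{eq:homological} holds in the weak sense:
\begin{equation}\label{eq:weak}
 \ip{H_0\Psi,A\Phi}+\ip{A\Psi,H_0\Phi}=\ip{\Psi,(V_1-V_2)\Phi}\qquad\text{for all }\Psi,\Phi\in\Dom H_0.
\end{equation}
\end{hypothesis}

We assume this throughout the subsection. Since $\|\Psi\|_+^2\leq\|\Psi\|\,\|(H_0+1)\Psi\|$, each $V_j$ is $H_0$-bounded with relative bound zero. By the Kato--Rellich theorem \cite[Theorem~X.12]{RS2}, for every $\alpha>0$ the operator $H_j=\alpha H_0+V_j$ is self-adjoint on $\Dom H_0$, and its graph norm is equivalent to that of $H_0$. Let $U_j(t)=\e^{-\ii tH_j}$. For $\Phi\in\Dom H_0$, the orbit $t\mapsto U_j(t)\Phi$ therefore stays in $\Dom H_0$, is continuously differentiable in $\hilb$, and is continuous in $\hilb^+$.

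\begin{lemma}\label{lem:energy}
If $\alpha>2\nu$, then $\|U_j(t)\Phi\|_+\leq\sqrt3\,\|\Phi\|_+$ for all $\Phi\in\Dom H_0$ and $t\in\mathbb{R}$.
\end{lemma}

\begin{proof}
For $\Psi\in\Dom H_0$ we have $|\ip{\Psi,V_j\Psi}|\leq\frac\alpha2\|\Psi\|_+^2$, and so
\[
 \tfrac{\alpha}{2}\|\Psi\|_+^2\leq\ip{\Psi,(H_j+\alpha)\Psi}\leq\tfrac{3\alpha}{2}\|\Psi\|_+^2 .
\]
The middle term is conserved by $U_j(t)$.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $\alpha>0$, $t\in\mathbb{R}$ and $\Psi,\Phi\in\Dom H_0$. Set $u(\tau)=U_1(\tau-t)\Psi$ and $v(\tau)=U_2(\tau)\Phi$. Then
\begin{equation}\label{eq:identity}
 \alpha\ip{\Psi,[U_2(t)-U_1(t)]\Phi}=\ip{\Psi,Av(t)}-\ip{u(0),A\Phi}-\ii\int_0^t r\bigl(u(\tau),v(\tau)\bigr)\,\dd\tau,
\end{equation}
where $r(u,v)=\ip{V_1u,Av}+\ip{Au,V_2v}$.
\end{proposition}

\begin{proof}
By skew-symmetry, the increment of $\ip{u,Av}$ between $\tau$ and $\tau'$ equals
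\[
 \ip{u(\tau')-u(\tau),Av(\tau')}-\ip{Au(\tau),v(\tau')-v(\tau)}.
\]
Since $Av$ is continuous in $\hilb$, the function $\ip{u,Av}$ is differentiable, and \eqref{eq:weak} gives
\[
 \frac{\dd}{\dd\tau}\ip{u,Av}=\ii\ip{H_1u,Av}+\ii\ip{Au,H_2v}=\ii\alpha\ip{u,(V_1-V_2)v}+\ii\,r(u,v).
\]
On the other hand, $\frac{\dd}{\dd\tau}\ip{u,v}=\ii\ip{u,(V_1-V_2)v}$. Hence $\ip{u,(\alpha-A)v}$ has the continuous derivative $-\ii\,r(u,v)$. Integrating from $0$ to $t$ yields \eqref{eq:identity}.
\end{proof}

\begin{theorem}\label{thm:abstract}
Let Hypothesis~\ref{hyp} hold and let $\alpha>2\nu$. For all $t\in\mathbb{R}$ and $\Phi\in\hilb^+$,
\begin{align}
 \bigl\|[U_2(t)-U_1(t)]\Phi\bigr\|^2&\leq\frac{11\gamma}{\alpha}\bigl(1+2\nu|t|\bigr)\|\Phi\|_+^2,\label{eq:main}\\
 \bigl\|[U_2(t)-U_1(t)]\Phi\bigr\|_-&\leq\frac{3\gamma}{\alpha}\bigl(1+2\nu|t|\bigr)\|\Phi\|_+.\label{eq:minus}
\end{align}
\end{theorem}

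\begin{proof}
By density we may take $\Phi\in\Dom H_0$. Let $\Psi\in\Dom H_0$. By \eqref{eq:bounds} and Lemma~\ref{lem:energy}, the two boundary terms in \eqref{eq:identity} are together at most $(\sqrt3+1)\gamma\|\Psi\|\,\|\Phi\|_+$ in modulus, and
\[
 |r(u,v)|\leq2\nu\gamma\|u\|_+\|v\|_+\leq6\nu\gamma\|\Psi\|_+\|\Phi\|_+ .
\]
Therefore
\[
 \bigl|\ip{\Psi,[U_2(t)-U_1(t)]\Phi}\bigr|\leq\frac{3\gamma}{\alpha}\bigl(1+2\nu|t|\bigr)\|\Psi\|_+\|\Phi\|_+ .
\]
The supremum over $\|\Psi\|_+\leq1$ gives \eqref{eq:minus}. For \eqref{eq:main}, choose $\Psi=[U_2(t)-U_1(t)]\Phi$, which satisfies $\|\Psi\|_+\leq2\sqrt3\,\|\Phi\|_+$, and note that $6\sqrt3<11$.
\end{proof}

\subsection{Time-dependent forms}\label{sec:forms}

In this subsection only, $\hilb^+$ is any Hilbert space that is densely and continuously embedded in $\hilb$. For $\tau\in[s,t]$ and $j=1,2$, let $h_{j,\tau}$ be Hermitian forms on $\hilb^+$ that are bounded uniformly in $\tau$ and continuous in $\tau$ at fixed arguments. Their relative action is the form $S_\tau=\int_s^\tau(h_{2,\tau'}-h_{1,\tau'})\,\dd\tau'$. We write $\|S_\tau\|_{+,-}$ for its norm as a form on $\hilb^+$.

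\begin{theorem}\label{thm:forms}
For $j=1,2$, let $u_j,w_j\colon[s,t]\to\hilb^+$, with $w_j$ continuous, $u_j(s)=\Phi$, $\|u_j(\tau)\|=\|\Phi\|$, and
\begin{equation}\label{eq:schro}
 \ii\frac{\dd}{\dd\tau}\ip{\Psi,u_j(\tau)}=h_{j,\tau}\bigl(\Psi,u_j(\tau)\bigr)=\ip{\Psi,w_j(\tau)}\qquad\text{for all }\Psi\in\hilb^+.
\end{equation}
Then
\begin{align*}
 \tfrac12\|u_2(t)-u_1(t)\|^2\leq{}&\|S_t\|_{+,-}\|u_1(t)\|_+\|u_2(t)\|_+\\
 &+\int_s^t\|S_\tau\|_{+,-}\bigl(\|w_1\|_+\|u_2\|_++\|u_1\|_+\|w_2\|_+\bigr)\,\dd\tau .
\end{align*}
\end{theorem}

Under \cite[Hypotheses~2.1 and~2.3]{BLP}, the assumptions hold for $u_j(\tau)=U_j(\tau,s)\Phi$ and $w_j(\tau)=H_j(\tau)u_j(\tau)$, with $\Phi$ in the subspace $\mathcal{D}$ postulated there. The conclusion is then exactly \cite[Theorem~2.14]{BLP}. The following proof condenses the argument of \cite{BLP} to one differentiation.

\begin{proof}
Integrating \eqref{eq:schro} gives $u_j(\tau)=\Phi-\ii\int_s^\tau w_j$, so $u_j$ is continuously differentiable in $\hilb^+$. By Hermiticity, $\frac{\dd}{\dd\tau}\ip{u_1,u_2}=-\ii(h_{2,\tau}-h_{1,\tau})(u_1,u_2)$. The form $S_\tau$ is continuous in norm and differentiable at fixed arguments, so the product rule applies and gives
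\[
 \frac{\dd}{\dd\tau}\Bigl[\ip{u_1,u_2}+\ii S_\tau(u_1,u_2)\Bigr]=S_\tau(u_1,w_2)-S_\tau(w_1,u_2).
\]
Integrate from $s$ to $t$, take real parts, and use $\frac12\|u_2-u_1\|^2=\|\Phi\|^2-\operatorname{Re}\ip{u_1,u_2}$.
\end{proof}

\section{Application to the rotating-wave approximation}\label{sec:rwa}

\subsection{The spin--boson model}\label{sec:model}

Let $\sps=L^2_\mu(X)$ for a measure space $(X,\Sigma,\mu)$, and let $\fock$ be the Bose--Fock space over $\sps$. Its elements are sequences of symmetric functions $\psi^{(n)}(\mathbf{k})$, where $\mathbf{k}=(k_1,\dots,k_n)$. Given a measurable function $\omega\geq m>0$, the operator $\dG$ multiplies $\psi^{(n)}(\mathbf{k})$ by $E(\mathbf{k})=\sum_i\omega(k_i)$. The number operator $N$ multiplies it by $n$, so that $mN\leq\dG$. For $h\in\sps$, the annihilation operator
\begin{equation}\label{eq:a}
 (a(h)\psi)^{(n)}(\mathbf{k})=\sqrt{n+1}\int\overline{h(k)}\,\psi^{(n+1)}(\mathbf{k},k)\,\dd\mu(k)
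\end{equation}
and its adjoint $a^\dag(h)$ are defined on $\Dom N^{1/2}$. We write $a^\sharp$ for either of them.

On $\hfrak=\mathbb{C}^2\otimes\fock$ we write $\Psi=(\Psi_\uparrow,\Psi_\downarrow)$ and omit tensor product signs. Let $\sigma_-(\Psi_\uparrow,\Psi_\downarrow)=(0,\Psi_\uparrow)$, $\sigma_+=\sigma_-^\dag$ and $K=\sigma_+\sigma_-$. Fix $\omega_0\geq0$ and $\Delta\in\mathbb{R}$. Set $H_0=\omega_0K+\dG$ and $\hfrak^+=\Dom H_0^{1/2}$.

The Cauchy--Schwarz inequality in \eqref{eq:a} and the symmetry of $\psi^{(n+1)}$ give $\|a(h)\psi\|\leq\|h\|_{-1}\|\dG^{1/2}\psi\|$. The canonical commutation relations give $\|a^\dag(h)\psi\|^2=\|a(h)\psi\|^2+\|h\|^2\|\psi\|^2$. With $\|h\|_*^2=\|h\|_{-1}^2+\|h\|^2$, we obtain the standard bounds
\begin{equation}\label{eq:field}
 \|a(h)\Psi\|\leq\|h\|_{-1}\|\Psi\|_+,\qquad\|a^\sharp(h)\Psi\|\leq\|h\|_*\|\Psi\|_+\qquad\text{for all }\Psi\in\hfrak^+.
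\end{equation}

For $f\in\sps$, write \eqref{eq:H} and \eqref{eq:HRWA} as $H=\alpha H_0+V_1$ and $H_{\rm RWA}=\alpha H_0+V_2$, and set
\begin{equation}\label{eq:constants}
 \nu=|\Delta|+2\|f\|_*,\qquad\gamma=\frac{2\sqrt{1+m+\omega_0}}{m+\omega_0}\,\|f\|_{-1}.
\end{equation}

\subsection{The error bound}\label{sec:error}

\begin{lemma}\label{lem:verify}
Let $f\in\sps$. Then $V_1$, $V_2$ and the operator $A$ of \eqref{eq:A} satisfy Hypothesis~\ref{hyp} with the constants \eqref{eq:constants}.
\end{lemma}

\begin{proof}
The symmetry properties are clear. Since $\omega+\omega_0\geq m+\omega_0$,
\[
 \|g\|_*^2=\int\frac{1+\omega}{(\omega+\omega_0)^2}\,\frac{|f|^2}{\omega}\,\dd\mu\leq\Bigl(\frac{1}{(m+\omega_0)^2}+\frac1{m+\omega_0}\Bigr)\|f\|_{-1}^2=\frac{\gamma^2}{4}.
\]
Hence \eqref{eq:bounds} follows from \eqref{eq:field}.

To prove \eqref{eq:weak}, let $h\in\sps$ and consider
\[
 \sum_{n\geq0}\sqrt{n+1}\iint\overline{\Psi^{(n)}_\downarrow(\mathbf{k})\,h(k)}\;\Phi^{(n+1)}_\uparrow(\mathbf{k},k)\,\dd\mu^n(\mathbf{k})\,\dd\mu(k).
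\]
This equals $\ip{\Psi,\sigma_-a(h)\Phi}$ if $\Phi\in\hfrak^+$, and it equals $\ip{\sigma_+a^\dag(h)\Psi,\Phi}$ if $\Psi\in\hfrak^+$. The operator $H_0$ multiplies $\Psi^{(n)}_\downarrow(\mathbf{k})$ by $E(\mathbf{k})$, and it multiplies $\Phi^{(n+1)}_\uparrow(\mathbf{k},k)$ by $E(\mathbf{k})+\omega(k)+\omega_0$. As $(\omega+\omega_0)g=f$, subtracting term by term gives, for $\Psi,\Phi\in\Dom H_0$,
\[
 \ip{\sigma_+a^\dag(g)\Psi,H_0\Phi}-\ip{H_0\Psi,\sigma_-a(g)\Phi}=\ip{\Psi,\sigma_-a(f)\Phi}.
\]
Add to this its complex conjugate with $\Psi$ and $\Phi$ exchanged. The result is \eqref{eq:weak}, because $V_1-V_2=\sigma_-a(f)+\sigma_+a^\dag(f)$.
\end{proof}

In particular, $H$ and $H_{\rm RWA}$ are self-adjoint on $\Dom H_0$. They therefore coincide with the form sums used in \cite{BLP}, which are self-adjoint extensions of them.

\begin{theorem}\label{thm:rwa}
Let $f\in\sps$, let $\nu$ and $\gamma$ be as in \eqref{eq:constants}, and let $\alpha>2\nu$. For all $t\in\mathbb{R}$ and $\Phi\in\hfrak^+$,
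\begin{align}
 \bigl\|[U_{\rm RWA}(t)-U(t)]\Phi\bigr\|^2&\leq\frac{11\gamma}{\alpha}\bigl(1+2\nu|t|\bigr)\|\Phi\|_+^2,\label{eq:rwa}\\
 \bigl\|[U_{\rm RWA}(t)-U(t)]\Phi\bigr\|_-&\leq\frac{3\gamma}{\alpha}\bigl(1+2\nu|t|\bigr)\|\Phi\|_+.\label{eq:rwaminus}
\end{align}
In particular, \eqref{eq:BLP} holds with $C=22\sqrt{1+m+\omega_0}\,\max\{1,2\nu\}$ and any positive $\alpha_0\geq2\nu$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:verify} with Theorem~\ref{thm:abstract}. For the last claim, note that $\omega^{1/2}f\in\sps$ implies $f\in\sps$, and that $\|\Phi\|_+\leq\|(H_0+1)\Phi\|_+$.
\end{proof}

The estimate \eqref{eq:rwaminus} likewise contains \cite[Corollary~3.20]{BLP}, where the error is measured in the weaker norm $\|(H_0+1)^{-3/2}\,\cdot\,\|$.

\subsection{Two refinements}\label{sec:refinements}

Both refinements come from estimating the remainder $r$ in \eqref{eq:identity} differently. Each of $V_1$, $V_2$ and $A$ contains two field operators. Apart from the terms in $\Delta$, the form $r$ is thus a sum of eight terms. Each involves one $a^\sharp(f)$, one $a^\sharp(g)$, and a spin matrix $\sigma$ with $\|\sigma\|\leq1$.

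\begin{corollary}\label{cor:rate}
Let $f\in\sps$ and $\alpha>2\nu$. For all $t\in\mathbb{R}$ and $\Phi\in\Dom H_0$,
\begin{equation}
 \bigl\|[U_{\rm RWA}(t)-U(t)]\Phi\bigr\|\leq\frac{3\gamma}{\alpha}\Bigl(\|\Phi\|_++2(2+m^{-1})\,\nu|t|\,\|(H_0+1)\Phi\|\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
The operator $a^\sharp(h)$ changes the particle number by one and has norm at most $\sqrt{n+1}\,\|h\|$ on the $n$-particle sector. For $v\in\Dom H_0\subset\Dom N$ we may therefore write $r(u,v)=\ip{u,(V_1A-AV_2)v}$, and
\[
 \|(V_1A-AV_2)v\|\leq\bigl(2|\Delta|+8\|f\|\bigr)\|g\|\,\|(N+2)v\|\leq2\nu\gamma(2+m^{-1})\|(H_0+1)v\| .
\]
Next, $\|V_2v\|\leq\frac\alpha2\|(H_0+1)v\|$. The conserved quantity $\|(H_2+\alpha)v(\tau)\|$ thus lies between $\frac\alpha2$ and $\frac{3\alpha}2$ times $\|(H_0+1)v(\tau)\|$, whence $\|(H_0+1)v(\tau)\|\leq3\|(H_0+1)\Phi\|$. Insert these bounds in \eqref{eq:identity}. The boundary terms are at most $3\gamma\|\Psi\|\,\|\Phi\|_+$, as before, and we conclude by taking the supremum over $\Psi\in\Dom H_0$ with $\|\Psi\|\leq1$.
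\end{proof}

Now assume only $\|f\|_{-1}<\infty$, as in \cite{L22}. The first bound in \eqref{eq:field} still holds. Reading $a^\dag(f)$ as $a(f)$ acting on the other entry of the scalar product, we may regard $V_1$ and $V_2$ as forms on $\hfrak^+$, with
\begin{equation}\label{eq:formbound}
 |\ip{\Psi,V_j\Psi}|\leq\nu'\|\Psi\|_+^2,\qquad\nu'=|\Delta|+2\|f\|_{-1}.
\end{equation}
For $\alpha>2\nu'$, the KLMN theorem \cite[Theorem~X.17]{RS2} defines $H$ and $H_{\rm RWA}$ as self-adjoint operators with form domain $\hfrak^+$.

\begin{corollary}\label{cor:singular}
Let $\|f\|_{-1}<\infty$ and $\alpha>2\nu'$, and set $\rho=2\nu'\gamma+8\|f\|_{-1}^2$. For all $t\in\mathbb{R}$ and $\Phi\in\hfrak^+$,
\begin{equation}\label{eq:singular}
 \bigl\|[U_{\rm RWA}(t)-U(t)]\Phi\bigr\|^2\leq\frac{11}{\alpha}\bigl(\gamma+\rho|t|\bigr)\|\Phi\|_+^2 .
\end{equation}
\end{corollary}

\begin{proof}
Suppose first that $f\in\sps$. By \eqref{eq:formbound}, the proof of Lemma~\ref{lem:energy} works for $\alpha>2\nu'$. In the terms of $r$ that contain $a^\dag(f)$, we use the commutation relations
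\begin{align*}
 \ip{a^\dag(f)u,\sigma a(g)v}&=\ip{a^\dag(g)u,\sigma a(f)v},\\
 \ip{a^\dag(f)u,\sigma a^\dag(g)v}&=\ip{a(g)u,\sigma a(f)v}+\ip{f,g}\ip{u,\sigma v},
\end{align*}
or their complex conjugates. Since $0\leq\ip{f,g}\leq\|f\|_{-1}^2$, it follows from \eqref{eq:field} that each of the eight terms is at most $(\frac\gamma2\|f\|_{-1}+\|f\|_{-1}^2)\|u\|_+\|v\|_+$. The terms in $\Delta$ contribute at most $2|\Delta|\gamma\|u\|_+\|v\|_+$. Hence $|r(u,v)|\leq\rho\|u\|_+\|v\|_+$, and the proof of Theorem~\ref{thm:abstract}, with $\rho$ in place of $2\nu\gamma$, gives \eqref{eq:singular}.

In general, apply this to $f_n=f\,\mathbf{1}_{\{\omega\leq n\}}\in\sps$, whose constants $\nu',\gamma,\rho$ do not exceed those of $f$. Since $\|f-f_n\|_{-1}\to0$, the forms of the positive operators $H_j+\alpha$ built from $f_n$ converge to those built from $f$, uniformly on the unit ball of their common form domain $\hfrak^+$. Such convergence implies norm resolvent convergence \cite[Theorem~VIII.25(c)]{RS1}, and hence strong convergence of the unitary groups \cite[Theorem~VIII.21]{RS1}. So \eqref{eq:singular} passes to the limit.
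\end{proof}

\section{Discussion}\label{sec:discussion}

The identity \eqref{eq:identity} is closely related to the integration by parts of \cite{BFGY,BFHL,BLP}. Formally, the relative action in the interaction picture is $\ii\alpha^{-1}(\e^{\ii t\alpha H_0}A\,\e^{-\ii t\alpha H_0}-A)$. Dropping the constant of integration leaves an operator that is time-independent in the Schr\"odinger picture, which is why no change of picture is needed.

The larger saving is in the estimate of the remainder. In \cite{BLP} the relative action is used only as a form on $\hfrak^+$. The vectors obtained by applying $V_j$ along the orbits must then lie in $\hfrak^+$, and this leads to the condition $\omega^{1/2}f\in L^2$ and to the analysis of third powers of $(H_j+\alpha)^{1/2}$ in \cite[Lemmas~3.13--3.15 and Proposition~3.17]{BLP}. But $A$ maps $\hfrak^+$ into $\hfrak$, so it is enough for those vectors to lie in $\hfrak$, and conservation of energy guarantees this.

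The lower bound of \cite[Theorem~2.2]{BFHL} shows that the rate $\alpha^{-1}$ in Corollary~\ref{cor:rate} cannot be improved uniformly on bounded time intervals, even for a single mode. For $f\notin L^2$ we have proved only the rate $\alpha^{-1/2}$, and we do not know whether it is optimal. Finally, Theorem~\ref{thm:abstract} is limited to time-independent Hamiltonians, since it rests on Lemma~\ref{lem:energy}. For driven systems, Theorem~\ref{thm:forms} remains available, but its regularity assumptions must then be checked.

\end{document}
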